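\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\val}{val}

\title{Succinct Stable Matching: Subquadratic Time up to Few Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stable matching is the problem of pairing $n$ men with $n$ women so that no two agents prefer each other to their partners. It requires quadratic time in general. For succinctly described preferences, K\"unnemann et al.\ (Algorithmica `19) showed that stability can be verified in subquadratic time. Whether a stable matching can also be found that quickly is open, even if each side uses only two different preference lists.

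We give a positive answer up to a vanishing fraction of the agents. Our algorithm removes at most $k$ agents and returns a matching that is exactly stable for all remaining ones. It runs in time $\tO(n^3/k^2)$ for single-peaked preferences and for constantly many lists. This is near-linear for $k=\eps n$ and strongly subquadratic for $k\geq n^{1/2+\delta}$. For attribute-based and geometric preferences in any fixed dimension, we get strongly subquadratic time with $k=n^{1-\Omega(1)}$. The exact problem, $k=0$, remains open.

Our second result concerns arbitrary preferences. For $k=\eps n$ with fixed $\eps\leq 1/2$, the same task takes $\widetilde\Theta(n^{3/2})$ quantum comparisons, but $\widetilde\Theta(n^2)$ classical ones.

Both upper bounds come from one framework, which uses an approximate fractional solution to discard half of the market while harming only few agents.
\end{abstract}

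\section{Introduction}
\label{sec:introduction}

The stable matching problem goes back to Gale and Shapley~\cite{GS62}. There are $n$ men and $n$ women, and each of these agents ranks the agents on the other side. A man and a woman block a matching if both would rather be together than in their current situation. The task is to find a matching that no pair blocks. The deferred acceptance algorithm does so in time $\bigO(n^2)$. This is optimal for general preferences, where even verifying stability takes quadratic time~\cite{NH90,GNOR19}.

Preferences in large markets often have a much shorter description. In the \emph{$d$-list model}, each side uses only $d$ different rankings. In the \emph{$d$-attribute model}, agents rank each other by weighted sums of $d$ numerical attributes. Bhatnagar et al.~\cite{BGR08} introduced both models and asked whether they admit subquadratic algorithms. K\"unnemann et al.~\cite{KMPS19} studied this question for these two models as well as for \emph{single-peaked} and \emph{geometric} preferences. They showed that for constant $d$, stability can be verified in strongly subquadratic time in all four. For finding a stable matching, they obtained such bounds only in special cases, and they raised the question of whether finding is harder than verifying.

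We show that finding is not much harder, provided that a few agents may be left out. Call a matching \emph{$k$-stable} if it is stable in the market obtained by removing at most $k$ agents. Our first result is a randomized algorithm that finds a $k$-stable matching within the following expected time bounds, where $\tO$ hides factors polylogarithmic in $n$, and $\eta>0$ is an arbitrary constant.
\begin{center}
\begin{tabular}{lll}
preferences & verifying~\cite{KMPS19} & finding a $k$-stable matching\\\hline
$d$-list & $\bigO(dn)$ & $\tO(dn\cdot(n/k)^2)$\\
single-peaked & $\bigO(n\log n)$ & $\tO(n\cdot(n/k)^2)$\\
$d$-attribute, $d$ fixed & $\tO(n^{2-1/(2d)})$ & $\bigO(n^{2-1/(2d+1)+\eta}\cdot(n/k)^2)$
\end{tabular}
\end{center}
Geometric preferences in dimension $d$ are covered as a special case of $d+1$ attributes. The bounds hold for worst-case instances with real attributes and weights. To our knowledge, no subquadratic algorithm was known in any of these models, even for $k=n/2$.

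The algorithm repeatedly halves the set of pairs under consideration. It first computes a fractional matching that nearly satisfies the linear stability constraints. It then lets all agents on one side cut their lists near the median of their fractional partners. We prove that such a cut leaves few of these agents stranded. The set of matched agents is nonexpansive in the $\ell_1$-metric, so the losses of successive cuts add up rather than multiply. All that the algorithm needs from the preference model is a way to sample blocking pairs.

Our second result applies the framework to arbitrary preferences that are accessed by comparisons. A quantum algorithm finds a $k$-stable matching with $\tO(n^3/k^{3/2})$ comparisons. For $k=\eps n$ and fixed $\eps\leq 1/2$, we prove that the resulting bound $\tO(n^{3/2})$ is optimal up to logarithmic factors, and that classical algorithms need $\Omega(n^2/\log n)$ comparisons.

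We stress that this falls short of settling the original question, which is the case $k=0$. Our classical bounds give nothing new for $k\leq\sqrt n$. Putting the removed agents back one by one does not help either, because a single new agent can set off a chain of $\Omega(n^2)$ proposals.

\subsection{Related Work}

K\"unnemann et al.~\cite{KMPS19} find exact stable matchings in subquadratic time if attributes and weights come from a set of constant size, or if one side has a single attribute. They also show that for $d=\omega(\log n)$ attributes, the Strong Exponential Time Hypothesis rules out strongly subquadratic algorithms. Fast exact algorithms are further known for narcissistic single-peaked~\cite{BT86} and narcissistic geometric preferences~\cite{ABE09}, where every agent is located at their own ideal point.

Several of our ingredients are classical. The linear constraints for stable matchings are due to Vande Vate~\cite{VV89} and Rothblum~\cite{R92}. The identity in Lemma~\ref{lem:identity} expresses the self-duality observed by Roth et al.~\cite{RRV93}. Teo and Sethuraman~\cite{TS98} round exact fractional solutions by taking quantiles, and our halving step can be seen as a robust substitute for their rounding. Viewing stable matchings as fixed points of nonexpansive networks goes back to Subramanian~\cite{S94} and Feder~\cite{F92}. Feder et al.~\cite{FMP00} combined this view with linear programming to get a parallel algorithm. Finally, the sampling loop in Section~\ref{ssec:fractional} adapts Clarkson's iterative reweighting~\cite{C95}, in a form close to Assadi's streaming algorithm for maximum matching~\cite{A24}.

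\paragraph*{Comparison to Other Relaxations}

Flor\'een et al.~\cite{FKPS10}, Ostrovsky and Rosenbaum~\cite{OR15}, and Chang and Chatterjee~\cite{CC26} give distributed algorithms for matchings with few blocking pairs. For complete lists, the latter two allow $\eps n^2$ such pairs. An $\eps n$-stable matching meets this bound as well, but the converse is far from true. For example, $\eps n^2$ blocking pairs leave room to miss every one of $n$ pairs who rank each other first, whereas a $k$-stable matching misses at most $k$ of them.

Gonczarowski et al.~\cite{GNOR19} instead ask for a matching that shares most of its pairs with a stable matching of the full market, and prove a quadratic communication lower bound for this. We do not guarantee closeness in their sense.

\subsection{Outline}

Section~\ref{sec:preliminaries} fixes notation, defines the sampling primitive, and derives nonexpansiveness. The framework is developed in Section~\ref{sec:framework}. We prove the halving lemma in Section~\ref{ssec:halving}, compute the fractional matchings that it needs in Section~\ref{ssec:fractional}, and assemble the algorithm in Section~\ref{ssec:algorithm}. Section~\ref{sec:succinct} implements the sampling primitive in the four succinct models. Section~\ref{sec:arbitrary} contains the upper and lower bounds for arbitrary preferences.

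\section{Preliminaries}
\label{sec:preliminaries}

A \emph{market} is a bipartite graph $G=(A\cup B,E)$ with men $A$ and women $B$, where $|A|=|B|=n\geq2$, together with a strict order $\succ_v$ on the edges at each agent $v$. Subgraphs inherit these orders. We always write an edge as $e=ab$ with $a\in A$ and $b\in B$, and we use $|G|$ for the number of edges.

For a matching $M$, let $V(M)$ be the set of matched agents and $M(v)$ the edge of $M$ at $v$. If $v$ is unmatched, we set $M(v)=\bot$, which $v$ considers worse than every edge. An edge $e=ab$ \emph{blocks} $M$ if $e\succ_aM(a)$ and $e\succ_bM(b)$, and $M$ is \emph{stable} if no edge blocks it. Every market has a stable matching, and sorting followed by deferred acceptance finds one with $\tO(n+|G|)$ time and comparisons~\cite{GS62}.

\begin{definition}[$k$-Stability]
A matching $M$ is \emph{$k$-stable} if there is a set $X$ of at most $k$ unmatched agents such that every edge blocking $M$ has an endpoint in $X$. In other words, $M$ is a stable matching of $G-X$.
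\end{definition}

Our algorithm outputs $X$ along with $M$. If $E=A\times B$, we can afterwards pair up the unmatched agents arbitrarily. Nobody becomes worse off, so this gives a perfect matching all of whose blocking pairs still meet $X$.

\subsection{Cutoffs and Samplers}

A \emph{cutoff vector} $c$ selects a prefix of the preference list of every agent. Each prefix is either the whole list or consists of the edges strictly or weakly better than a given edge. We write $G[c]$ for the subgraph of those edges that lie in the prefixes of both endpoints. Note that $G[c][c']=G[c'']$, where $c''$ selects the shorter of the two prefixes at every agent.

\begin{definition}[Sampler]
A \emph{sampler} for $G$ receives a cutoff vector $c$ and a probability $p$. It returns a random set that contains each edge of $G[c]$ independently with probability $p$. It has \emph{cost} $S$ if its expected running time is $\bigO(S+p\,|G[c]|)$.
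\end{definition}

If every prefix consists of the edges strictly better than $M(v)$, then the edges of $G[c]$ are exactly those blocking $M$. Thus, sampling generalizes verification. Running times refer to the real RAM, on which we allow drawing a geometric random variable in constant time.

\subsection{Domination and Nonexpansiveness}

For $x\in\R^E_{\geq0}$, let $x(v)$ be the sum of $x_e$ over all edges at $v$. We call $x$ a \emph{fractional matching} if $x(v)\leq1$ for all $v$, and we identify matchings with their indicator vectors. For $e=ab$, define
\[
  \dom_x(e):=x_e+\sum_{f\succ_ae}x_f+\sum_{f\succ_be}x_f .
\]
This expression is linear in $x$. For a matching $M$, it takes values in $\{0,1,2\}$, and it vanishes if and only if $e$ blocks $M$. We say that a fractional matching $x$ is \emph{$\eps$-dominating} if $\dom_x(e)\geq1-\eps$ for every $e\in E$.

\begin{lemma}[Domination Identity, cf.~\cite{RRV93}]
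\label{lem:identity}
For all $y,z\in\R^E_{\geq0}$, we have
\[
  \sum_{e\in E}y_e\dom_z(e)+\sum_{e\in E}z_e\dom_y(e)=\sum_{v\in A\cup B}y(v)z(v).
\]
\end{lemma}
\begin{proof}
Compare the coefficients of $y_ez_f$. For $e=f$, the coefficient is $2$ on both sides. For disjoint edges, it is $0$. If $e\neq f$ share the agent $v$, then exactly one of $f\succ_ve$ and $e\succ_vf$ holds, so the coefficient is $1$ on both sides.
\end{proof}

The following consequence is a well-known form of nonexpansiveness. We include its short proof.

\begin{lemma}[Nonexpansiveness]
\label{lem:nonexpansive}
If $M$ is $k$-stable and $N$ is stable in $G$, then $|V(M)\triangle V(N)|\leq2k$.
\end{lemma}
\begin{proof}
No edge of $M$ blocks $N$. Since $N$ is a matching, at most $k$ of its edges block $M$. Lemma~\ref{lem:identity} therefore gives $|V(M)\cap V(N)|\geq|M|+|N|-k$. It remains to substitute this into $|V(M)\triangle V(N)|=2|M|+2|N|-2|V(M)\cap V(N)|$.
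\end{proof}

With $k=0$, we recover the fact that all stable matchings of $G$ match the same agents~\cite{MW70}. We denote this set of agents by $\mu(G)$.

\section{A Halving Framework}
\label{sec:framework}

In this section, we reduce finding a $k$-stable matching to $\tO((n/k)^2)$ calls of a sampler. All intermediate markets will have the form $G[c]$, so they never have to be written down.

\subsection{Cutting Lists at the Median}
\label{ssec:halving}

Let $x$ be an $\eps$-dominating fractional matching with $\eps\leq1/4$, and set $h:=1/2-\eps\geq1/4$. For an edge $e$ at $v$, let $\alpha_v(e):=\sum_{f\succ_ve}x_f$ be the mass that $v$ prefers to $e$. We consider two ways of shrinking the market:
\begin{itemize}
  \item $G_A$ keeps the edges $e=ab$ with $\alpha_a(e)<h$;
  \item $G_B$ keeps the edges $e=ab$ with $\alpha_b(e)<h$.
\end{itemize}
Both are given by cutoff vectors. In $G_A$, we say that a man is \emph{cut} if he loses at least one edge, and likewise for the women in $G_B$. Cutting is harmless for an agent who ends up matched, since that agent prefers every remaining edge to every lost one. The next lemma shows that this applies to nearly all cut agents.

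\begin{lemma}[Halving Lemma]
\label{lem:halving}
We have $|G_A|+|G_B|\leq|G|+n$. Moreover, let $G'\in\{G_A,G_B\}$, and let $D$ be the set of agents that are cut in $G'$. Then
\[
  |D\setminus\mu(G')|\leq4\eps n\qquad\text{and}\qquad|\mu(G)\triangle\mu(G')|\leq8\eps n .
\]
\end{lemma}
\begin{proof}
If $e=ab$ belongs to both markets, then $\alpha_a(e)+x_e\geq1-\eps-\alpha_b(e)>1/2$. Hence $\alpha_a(e)<h<\alpha_a(e)+x_e$, which holds for at most one edge at each man. This proves the first statement.

For the remaining statements, assume by symmetry that $G'=G_A$. Let $y$ consist of the best $h$ units of mass at every man, i.e.
\[
  y_e:=\min\{x_e,\ \max\{0,h-\alpha_a(e)\}\}\qquad\text{for } e=ab .
\]
Then $y\leq x$, the vector $y$ is supported on $G_A$, and
\begin{equation}
\label{eq:prefix}
  \sum_{f\succeq_ae}y_f=\min\{h,\ \alpha_a(e)+x_e\}\qquad\text{for all } e=ab .
\end{equation}
In particular, $y(a)=h$ for every $a\in D$.

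We first claim that $y(b)\leq h+\eps$ for every woman $b$. If $y(b)>0$, let $e=ab$ be her favorite edge with $y_e>0$. We have $y_e\leq h-\alpha_a(e)$, and the edges that $b$ likes less than $e$ carry mass at most $1-\alpha_b(e)-x_e$. Adding these two bounds yields $y(b)\leq h+1-\dom_x(e)\leq h+\eps$.

Next, we claim that
\begin{equation}
\label{eq:ydom}
  \dom_y(e)\geq y(b)-\eps\qquad\text{for all } e=ab .
\end{equation}
If $\alpha_a(e)+x_e\geq h$, then \eqref{eq:prefix} gives $\dom_y(e)\geq h$, and \eqref{eq:ydom} follows from the first claim. Otherwise, we use
\[
  \sum_{f\succ_be}y_f\ \geq\ y(b)-\sum_{f\preceq_be}x_f\ \geq\ y(b)-1+\alpha_b(e).
\]
Together with \eqref{eq:prefix}, this gives $\dom_y(e)\geq\dom_x(e)+y(b)-1\geq y(b)-\eps$.

Now let $N$ be a stable matching of $G_A$, so that $\dom_N\geq1$ on the support of $y$. By Lemma~\ref{lem:identity} and \eqref{eq:ydom},
\begin{align*}
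  \sum_{a\in A\cap V(N)}y(a)+\sum_{b\in B\cap V(N)}y(b)
  &=\sum_{e\in E}y_e\dom_N(e)+\sum_{e\in N}\dom_y(e)\\
  &\geq\sum_{a\in A}y(a)+\sum_{b\in B\cap V(N)}y(b)-\eps n .
\end{align*}
The terms of the women cancel, which leaves $\sum_{a\in A\setminus V(N)}y(a)\leq\eps n$. Every man in $D$ has $y(a)=h\geq1/4$, and thus $|D\setminus\mu(G_A)|\leq4\eps n$.

Finally, consider an edge $ab$ of $G$ that blocks $N$. It is not in $G_A$, so $a\in D$. Since $a$ prefers each of his edges in $G_A$ to $ab$, he must be unmatched in $N$. Hence $N$ is $4\eps n$-stable in $G$, and Lemma~\ref{lem:nonexpansive} gives the last bound.
\end{proof}

\subsection{Computing Dominating Fractional Matchings}
\label{ssec:fractional}

We obtain an $\eps$-dominating fractional matching as the average of matchings $M_1,\dots,M_T$, each of which is stable in a sparse random subgraph. After $t$ rounds, the \emph{deficit} of an edge is
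\[
  \dfc_t(e):=t-\sum_{s\leq t}\dom_{M_s}(e).
\]
It starts at zero, grows by one in every round in which $e$ blocks, and does not grow in other rounds. We keep all deficits small by sampling edges with a larger deficit at a higher rate.

Deficits cannot be stored explicitly. However, they split into one term for each endpoint: for $e=ab$, we have $\dfc_t(e)=t-u_a(e)-u_b(e)$, where
\[
  u_a(e):=|\{s\leq t: M_s(a)\succeq_ae\}|\qquad\text{and}\qquad u_b(e):=|\{s\leq t: M_s(b)\succ_be\}| .
\]
For integers $r\geq0$ and $0\leq i\leq t-r$, define
\[
  P_{t,r,i}:=\{e=ab\in E:\ u_a(e)\leq i\ \text{ and }\ u_b(e)\leq t-r-i\}.
\]
An edge with $\dfc_t(e)\geq r$ lies in exactly $\dfc_t(e)-r+1$ of these sets, and the other edges lie in none. Moreover, each $P_{t,r,i}$ is the edge set of $G[c]$ for a cutoff vector $c$. If every agent $v$ keeps $M_1(v),\dots,M_t(v)$ sorted by preference, then $c$ can be read off in time $\bigO(n)$.

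Algorithm~\ref{algo:fractional} uses the parameters
\[
  R:=\lfloor2\log_2n\rfloor+1,\quad T:=\lceil R/\eps\rceil,\quad \Lambda:=(n+20)\ln(n+1),\quad p_r:=\min\{1,\ 2^{r+1}T\Lambda/n^2\}.
\]

\begin{algorithm}
\DontPrintSemicolon
\caption{\textsc{Dominate}$(G,\eps)$}
\label{algo:fractional}
\For{$t=0,\dots,T-1$}{
  $F\gets\emptyset$\;
  \For{$r=0,\dots,R-1$ and $i=0,\dots,t-r$}{
    sample from $P_{t,r,i}$ with probability $p_r$ and add the result to $F$\;
  }
  $M_{t+1}\gets$ a stable matching of $(A\cup B,F)$\;
}
\KwRet{$\frac1T(M_1+\dots+M_T)$}
\end{algorithm}

We call round $t$ \emph{good} if for every $r\in\{0,\dots,R-1\}$, at most $n^2/(2^{r+1}T)$ edges with $\dfc_t(e)\geq r$ block $M_{t+1}$.

\begin{lemma}[Analysis of Algorithm~\ref{algo:fractional}]
\label{lem:fractional}
Conditioned on any outcome of the earlier rounds, a round is good with probability at least $1-Rn^{-20}$. If all earlier rounds were good, it samples at most $2R^2T\Lambda$ edges in expectation, counted with multiplicity. If all rounds are good, the output is $\eps$-dominating.
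\end{lemma}
\begin{proof}
Fix the earlier rounds and some $r$, and observe that no edge of $F$ blocks $M_{t+1}$. If $p_r=1$, all edges of deficit at least $r$ are in $F$, and there is nothing to prove. Otherwise, we have $n^2/(2^{r+1}T)=\Lambda/p_r$. Consider a fixed matching that is blocked by more than $\Lambda/p_r$ edges of deficit at least $r$. The probability that none of them is sampled is at most $(1-p_r)^{\Lambda/p_r}\leq e^{-\Lambda}$. There are at most $(n+1)^n$ matchings, and $(n+1)^ne^{-\Lambda}\leq n^{-20}$. A union bound over all matchings and all $r$ proves the first statement.

Now assume that the rounds before $t$ were good, where $t\leq T$. An edge can reach deficit $r+1\geq 1$ only by blocking in a round in which it has deficit $r$. Summing over at most $T$ good rounds, and using $|E|\leq n^2$ for $r=0$, we get
\[
  |\{e\in E:\dfc_t(e)\geq r\}|\leq n^2/2^r\qquad\text{for all } 0\leq r\leq R .
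\]
Since $2^R>n^2$, all deficits are smaller than $R$. Hence, for each $r$, an edge lies in at most $R$ of the sets $P_{t,r,i}$. The expected number of sampled edges is therefore at most $\sum_{r<R}R\,p_r\,n^2/2^r\leq2R^2T\Lambda$.

The output $x$ is an average of matchings and thus a fractional matching. If all rounds are good, it satisfies $\dom_x(e)=1-\dfc_T(e)/T\geq1-R/T\geq1-\eps$ for every edge $e$.
\end{proof}

\subsection{Repeated Halving}
\label{ssec:algorithm}

Algorithm~\ref{algo:halving} applies the halving lemma a logarithmic number of times. It picks the side that cuts its lists at random, which saves us from counting edges.

\begin{algorithm}
\DontPrintSemicolon
\caption{\textsc{Halve}$(G,k)$}
\label{algo:halving}
$L\gets\lceil\log_2n\rceil$,\quad $\eps\gets k/(12Ln)$,\quad $G_0\gets G$\;
\For{$j=0,\dots,L-1$}{
  $x\gets\textsc{Dominate}(G_j,\eps)$\;
  $G_{j+1}\gets(G_j)_A$ or $(G_j)_B$ with respect to $x$, each with probability $1/2$\;
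  $D_j\gets$ the agents $v$ on the chosen side with $x(v)\geq1/2-\eps$\;
}
list the edges of $G_L$ and compute a stable matching $M$ of $G_L$\;
\KwRet{$M$ and $X:=(D_0\cup\dots\cup D_{L-1})\setminus V(M)$}
\end{algorithm}

The set $D_j$ is easy to compute and contains all agents that are cut in phase $j$. The bound $|D\setminus\mu(G')|\leq4\eps n$ in Lemma~\ref{lem:halving} also holds for this possibly larger set, because its proof only uses $y(a)=h$ for $a\in D$.

\begin{lemma}[Correctness of Algorithm~\ref{algo:halving}]
\label{lem:correct}
If all rounds in all phases are good, then $|X|\leq k$ and $M$ is a stable matching of $G-X$.
\end{lemma}
\begin{proof}
Let $e$ be an edge of $G$ that blocks $M$. It is not in $G_L$, so it was lost in some phase $j$ by an agent $v\in D_j$. This agent prefers all of its edges in $G_{j+1}$ to $e$, and hence also all of its edges in $G_L$. Since $e$ blocks, $v$ must be unmatched, and so $v\in X$.

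To bound $|X|$, recall that $V(M)=\mu(G_L)$. An agent in $D_j\setminus\mu(G_L)$ either lies in $D_j\setminus\mu(G_{j+1})$, or it lies in $\mu(G_i)\setminus\mu(G_{i+1})$ for some $i$ with $j<i<L$. By Lemmas~\ref{lem:halving} and~\ref{lem:fractional},
\[
  |X|\leq\sum_{j<L}|D_j\setminus\mu(G_{j+1})|+\sum_{i<L}|\mu(G_i)\triangle\mu(G_{i+1})|\leq12L\eps n=k .\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:framework}
Let $G$ be a market with constant-time comparisons and a sampler of cost $S\geq n$, and let $1\leq k\leq n$. There is an algorithm with expected running time $\tO(S\cdot(n/k)^2)$ that returns a $k$-stable matching with probability $1-\bigO(n^{-10})$.
\end{theorem}
\begin{proof}
For $k\leq\sqrt n$, the bound allows us to list all edges and run deferred acceptance. Otherwise, we run Algorithm~\ref{algo:halving}. Every $G_j$ has the form $G[c]$, so the sampler for $G$ serves all phases. We have $T=\bigO((n/k)\log^2n)=\tO(\sqrt n)$, and there are $LT$ rounds in total. By Lemma~\ref{lem:fractional}, all of them are good with probability $1-\bigO(n^{-10})$, in which case Lemma~\ref{lem:correct} applies.

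The algorithm makes at most $LRT^2+1=\tO(n)$ sampler calls, each returning at most $n^2$ edges. Thus, executions with a round that is not good contribute only $\bigO(S)$ to the expected running time, and we may disregard them. Each round makes at most $RT$ calls and handles $\tO(nT)$ edges in expectation. All rounds together take expected time $\tO(T^2S+T^2n)=\tO(S\cdot(n/k)^2)$.

It remains to account for $G_L$. Let $m_j$ be the expectation of $|G_j|$, where we count zero if a round before phase $j$ was not good. Lemma~\ref{lem:halving} gives $m_{j+1}\leq(m_j+n)/2$, and hence $m_L\leq n^2/2^L+n\leq2n$. So the last step takes expected time $\tO(S)$.
\end{proof}

\section{Samplers for Succinct Preferences}
\label{sec:succinct}

We now turn to the models of K\"unnemann et al.~\cite{KMPS19}, in all of which $E=A\times B$. In each case, we partition the edges of $G[c]$ into bicliques $A'\times B'$ whose sides are stored as arrays or subarrays. Within a biclique, we number the edges row by row and move from one sampled edge to the next by a geometrically distributed jump. Thus, computing such a partition in time $S$ yields a sampler of cost $S$.

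\subsection{Lists and Single-Peaked Preferences}

The following is a standard tool from orthogonal range searching.

\begin{lemma}[Crossing Intervals]
\label{lem:crossing}
Suppose that each of $N$ agents has a position in $\{1,\dots,n\}$ and an interval of positions. The pairs $ab$ in which each agent's position lies in the other agent's interval can be partitioned into bicliques in time $\tO(N)$. In particular, the sides of these bicliques have total size $\tO(N)$.
\end{lemma}
\begin{proof}
Split every agent's interval into $\bigO(\log n)$ disjoint dyadic intervals, called its pieces. Give a man all keys $(I,J)$ where $I$ is a dyadic interval containing his position and $J$ is one of his pieces. Give a woman all keys $(I,J)$ where $I$ is one of her pieces and $J$ is a dyadic interval containing her position. Every agent gets $\bigO(\log^2n)$ keys. A pair satisfies the condition if and only if it shares a key, and this key is then unique. Sorting by keys produces the bicliques.
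\end{proof}

In the \emph{$d$-list model}, we are given $d\leq n$ rankings of the women and $d$ rankings of the men, and each agent uses one of them. In the \emph{single-peaked model}, each side comes with a linear arrangement, and every prefix of every preference list is an interval in the arrangement of the other side. Here, the preferences are accessed by constant-time comparisons.

\begin{theorem}
\label{thm:lists}
For $1\leq k\leq n$, a $k$-stable matching can be found with probability $1-\bigO(n^{-10})$ in expected time $\tO(dn^3/k^2)$ in the $d$-list model, and in expected time $\tO(n^3/k^2)$ in the single-peaked model.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:framework}, it suffices to give samplers of cost $\tO(dn)$ and $\tO(n)$, respectively.

In the $d$-list model, we first tabulate all ranks in time $\bigO(dn)$. Consider the men using the $i$-th ranking of the women, together with the women using the $j$-th ranking of the men. If we take the ranks in these two rankings as positions, then all prefixes are intervals, and Lemma~\ref{lem:crossing} applies. Every agent takes part in $d$ of these subproblems, so their total size is $2dn$.

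In the single-peaked model, an agent's preference increases along the arrangement up to a peak and decreases afterwards. We find the peak by binary search, comparing neighbors. Two further binary searches find the endpoints of a given prefix. One application of Lemma~\ref{lem:crossing} then yields the partition.
\end{proof}

\subsection{Attributes and Geometric Preferences}

In the \emph{$d$-attribute model}, each agent $v$ has attributes $q_v\in\R^d$ and weights $w_v\in\R^d$, and ranks the agents $u$ on the other side by decreasing $\val_v(u):=\langle w_v,q_u\rangle$. We number each side by $1,\dots,n$ and break ties in favor of smaller numbers. A matching that is stable after tie-breaking is also weakly stable for the original preferences, which is the notion used in~\cite{KMPS19}.

In the \emph{$d$-dimensional geometric model}, $v$ has a location $q_v$ and an ideal point $w_v$, and ranks by increasing Euclidean distance $\|w_v-q_u\|$. This is the same as ranking by decreasing $2\langle w_v,q_u\rangle-\|q_u\|^2$, so it is a special case of the $(d+1)$-attribute model.

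\begin{lemma}[Partition Trees~\cite{M92}]
\label{lem:partition}
Fix $D\geq2$ and $\eta>0$. Any $N$ points in $\R^D$ can be preprocessed in time $\tO(N)$ and arranged in an array with the following property. Given two open or closed halfspaces, the points in their intersection can be reported as a disjoint union of subarrays in time $\bigO(N^{1-1/D+\eta})$.
\end{lemma}

\begin{theorem}
\label{thm:attributes}
Fix $d$ and $\eta>0$. For $1\leq k\leq n$, a $k$-stable matching in the $d$-attribute model can be found with probability $1-\bigO(n^{-10})$ in expected time $\bigO(n^{2-1/(2d+1)+\eta}\cdot(n/k)^2)$. In particular, the time is strongly subquadratic for $k=n^{1-\delta}$ with any fixed $\delta<1/(4d+2)$.
\end{theorem}
\begin{proof}
The prefix selected by an agent $v$ can be written as
\[
  \{u:\ \val_v(u)>\theta_v,\ \text{ or }\ \val_v(u)=\theta_v\text{ and }u\leq\kappa_v\}
\]
for a real $\theta_v$ and an integer $\kappa_v$. For the whole list, we take any $\theta_v$ below $-\|w_v\|_1\max_u\|q_u\|_\infty$.

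Four applications of Lemma~\ref{lem:crossing} partition $A\times B$ into bicliques of total side size $\tO(n)$, on each of which the truth values of $b\leq\kappa_a$ and $a\leq\kappa_b$ are constant. Within such a biclique $A'\times B'$, the pair $ab$ is an edge of $G[c]$ if and only if
\[
  \langle w_a,q_b\rangle\geq\theta_a\qquad\text{and}\qquad\langle q_a,w_b\rangle-\theta_b\geq0,
\]
where each inequality is strict or not according to the two truth values. For fixed $a$, these are two linear conditions on the point $(q_b,w_b,\theta_b)\in\R^{2d+1}$. (If $w_a=0$, the first one is checked directly.) We apply Lemma~\ref{lem:partition} with $\eta/2$ to the points of $B'$ and make one query for each $a\in A'$. Every reported subarray forms a biclique with $a$. This gives a sampler of cost $\tO(n^{2-1/(2d+1)+\eta/2})$, and Theorem~\ref{thm:framework} finishes the proof.
\end{proof}

\section{Arbitrary Preferences}
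\label{sec:arbitrary}

Without succinctness, the framework still saves resources other than classical time. The reason is that the sample $F$ of one round has a simple description. Each edge $e$ of the current market belongs to $F$ independently, with probability
\begin{equation}
\label{eq:rate}
  1-\prod_{0\leq r\leq\min\{\dfc_t(e),R-1\}}(1-p_r)^{\dfc_t(e)-r+1}.
\end{equation}
Given the sorted lists of the agents, $\dfc_t(e)$ can be computed by two binary searches.

\subsection{Streaming and Quantum Algorithms}

Suppose first that the edges of an arbitrary market arrive as a stream, each with two numbers that specify its place in the orders of its endpoints. By~\eqref{eq:rate}, one pass implements one round, and the sorted lists take $\bigO(nT)$ words. The proof of Theorem~\ref{thm:framework} thus gives the following, where for $k\leq\sqrt n$ we run Algorithm~\ref{algo:halving} as well. (Then $T=\tO(n)$, which is small enough for the same failure bound.)

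\begin{corollary}
For $1\leq k\leq n$, a $k$-stable matching can be found with probability $1-\bigO(n^{-10})$ using $\tO(n/k)$ passes and $\tO(n^2/k)$ words of memory in expectation.
\end{corollary}

Now let $E=A\times B$, and suppose that preferences are accessed by queries of the form ``does $v$ prefer $u$ to $u'$?'', which a quantum algorithm may ask in superposition. We count only queries. We use that repeated Grover search finds all $Y$ marked elements of an $N$-element set with $\tO(\sqrt{N(Y+1)})$ expected membership tests and any inverse polynomial error probability, without knowing $Y$~\cite{BBHT98}.

\begin{theorem}
\label{thm:quantum}
For $1\leq k\leq n$, a quantum algorithm finds a $k$-stable matching with probability $1-\bigO(n^{-10})$ using $\tO(n^3/k^{3/2})$ comparisons in expectation.
\end{theorem}
\begin{proof}
For $k\leq\sqrt n$, we sort all lists. Otherwise, we run Algorithm~\ref{algo:halving}. In every round, draw an independent uniform number in $[0,1]$ for each of the $n^2$ pairs, which costs no queries. Mark a pair if it belongs to the current market and its number is below~\eqref{eq:rate}. The marked pairs have the distribution of $F$, and testing a pair takes $\bigO(\log n)$ comparisons.

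As before, we may disregard executions in which a round is not good or a search fails. Since $F$ has expected size $\tO(nT)$, Jensen's inequality shows that finding it takes $\tO(n\sqrt{nT})$ expected comparisons. The classical work of the round takes another $\tO(nT)$. Over $LT$ rounds with $T=\tO(n/k)$, this sums to $\tO(n^3/k^{3/2}+n^3/k^2)$. Finally, $G_L$ has $\bigO(n)$ edges in expectation and is listed with $\tO(n^{3/2})$ comparisons.
\end{proof}

\subsection{Lower Bounds}

We will use the adversary method in the following form.

\begin{lemma}[Adversary Bound~\cite{A02}]
\label{lem:adversary}
Let $\mathcal X$ and $\mathcal Y$ be disjoint sets of bit strings of the same length, with a relation between them in which every string has at least $m$ partners. Let $\ell_{z,i}$ be the number of partners of $z$ that differ from $z$ in position $i$. Suppose that $\ell_{z,i}\,\ell_{z',i}\leq\ell$ whenever $z$ and $z'$ are partners with $z_i\neq z'_i$. Then distinguishing $\mathcal X$ from $\mathcal Y$ with bounded error takes $\Omega(m/\sqrt\ell)$ quantum queries.
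\end{lemma}

\begin{theorem}
\label{thm:lower}
Finding an $(n/2)$-stable matching with probability at least $2/3$ requires $\Omega(n^{3/2}/\log n)$ quantum comparisons and $\Omega(n^2/\log n)$ classical comparisons in expectation.
\end{theorem}
\begin{proof}
For a bijection $\pi:A\to B$, consider the market in which $a$ and $\pi(a)$ rank each other first, and everybody else by their numbers. A comparison can be simulated with $\bigO(1)$ queries to the permutation matrix of $\pi$. An $(n/2)$-stable matching contains every pair $(a,\pi(a))$ that avoids $X$, and hence at least $n/2$ of these pairs.

Suppose that $Q$ expected comparisons suffice. By Markov's inequality, $\bigO(Q)$ comparisons in the worst case give success probability at least $1/2$. Run this algorithm after renumbering both sides uniformly at random. The renumbered bijection is independent of the renumbering of the men. Therefore, each fixed pair $(a,\pi(a))$ appears in the output with probability at least $1/4$. We check the output pairs with at most $n$ queries and repeat $\bigO(\log n)$ times. This determines $\pi$ with probability at least $2/3$ using $Q'=\bigO((Q+n)\log n)$ queries to its matrix.

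In the quantum case, apply Lemma~\ref{lem:adversary} to the even and the odd permutations, where partners differ by a transposition. Every permutation has $m=\binom n2$ partners. A one-entry of its matrix is changed by $n-1$ transpositions, and a zero-entry by exactly one. Hence we can take $\ell=n-1$, which gives $Q'=\Omega(n^{3/2})$.

In the classical case, assume $Q'\geq n$ and fix the random choices so that the algorithm succeeds on at least $\frac23n!$ permutations. We may assume that no query is repeated, so every sequence of answers contains at most $n$ ones. Thus, there are at most $\sum_{i\leq n}\binom{Q'}{i}\leq(eQ'/n)^n$ possible outputs. With $n!\geq(n/e)^n$, we conclude that $Q'=\Omega(n^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A02} A.~Ambainis. Quantum lower bounds by quantum arguments. \emph{J. Comput. Syst. Sci.}, 2002.

\bibitem{ABE09} E.~M. Arkin, S.~W. Bae, A.~Efrat, K.~Okamoto, J.~S.~B. Mitchell, and V.~Polishchuk. Geometric stable roommates. \emph{Inf. Process. Lett.}, 2009.

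\bibitem{A24} S.~Assadi. A simple $(1-\eps)$-approximation semi-streaming algorithm for maximum (weighted) matching. In \emph{SOSA}, 2024.

\bibitem{BT86} J.~Bartholdi and M.~A. Trick. Stable matching with preferences derived from a psychological model. \emph{Oper. Res. Lett.}, 1986.

\bibitem{BGR08} N.~Bhatnagar, S.~Greenberg, and D.~Randall. Sampling stable marriages: why spouse-swapping won't work. In \emph{SODA}, 2008.

\bibitem{BBHT98} M.~Boyer, G.~Brassard, P.~H{\o}yer, and A.~Tapp. Tight bounds on quantum searching. \emph{Fortschr. Phys.}, 1998.

\bibitem{CC26} Y.-J. Chang and K.~Chatterjee. A few shared random bits suffice for constant-round almost stable matching. arXiv:2608.24102, 2026.

\bibitem{C95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 1995.

\bibitem{F92} T.~Feder. A new fixed point approach for stable networks and stable marriages. \emph{J. Comput. Syst. Sci.}, 1992.

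\bibitem{FMP00} T.~Feder, N.~Megiddo, and S.~A. Plotkin. A sublinear parallel algorithm for stable matching. \emph{Theor. Comput. Sci.}, 2000.

\bibitem{FKPS10} P.~Flor\'een, P.~Kaski, V.~Polishchuk, and J.~Suomela. Almost stable matchings by truncating the Gale--Shapley algorithm. \emph{Algorithmica}, 2010.

\bibitem{GS62} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly}, 1962.

\bibitem{GNOR19} Y.~A. Gonczarowski, N.~Nisan, R.~Ostrovsky, and W.~Rosenbaum. A stable marriage requires communication. \emph{Games Econ. Behav.}, 2019. arXiv:1405.7709.

\bibitem{KMPS19} M.~K\"unnemann, D.~Moeller, R.~Paturi, and S.~Schneider. Subquadratic algorithms for succinct stable matching. \emph{Algorithmica}, 2019. arXiv:1510.06452.

\bibitem{M92} J.~Matou\v{s}ek. Efficient partition trees. \emph{Discrete Comput. Geom.}, 1992.

\bibitem{MW70} D.~G. McVitie and L.~B. Wilson. Stable marriage assignment for unequal sets. \emph{BIT}, 1970.

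\bibitem{NH90} C.~Ng and D.~S. Hirschberg. Lower bounds for the stable marriage problem and its variants. \emph{SIAM J. Comput.}, 1990.

\bibitem{OR15} R.~Ostrovsky and W.~Rosenbaum. Fast distributed almost stable matchings. In \emph{PODC}, 2015.

\bibitem{RRV93} A.~E. Roth, U.~G. Rothblum, and J.~H. Vande Vate. Stable matchings, optimal assignments, and linear programming. \emph{Math. Oper. Res.}, 1993.

\bibitem{R92} U.~G. Rothblum. Characterization of stable matchings as extreme points of a polytope. \emph{Math. Program.}, 1992.

\bibitem{S94} A.~Subramanian. A new approach to stable matching problems. \emph{SIAM J. Comput.}, 1994.

\bibitem{TS98} C.-P. Teo and J.~Sethuraman. The geometry of fractional stable matchings and its applications. \emph{Math. Oper. Res.}, 1998.

\bibitem{VV89} J.~H. Vande Vate. Linear programming brings marital bliss. \emph{Oper. Res. Lett.}, 1989.

\end{thebibliography}

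\end{document}
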